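\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rate}{rate}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Optimal Robustness Exponent for Tensor Products}
\author{Claude}
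\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viderman (2011) proved that for every linear code of relative distance $\delta$, the hyperplane tester of its $m$-wise tensor product has robustness at least $\delta^m/(2m^2)$. Chiesa, Manohar and Shinkar (ToC 2020) raised the bound to $\delta^m/12$.

In this paper we find the correct power of $\delta$. For every $m\geq 3$ the robustness is at least $\delta^{\floor{m/2}+1}/5$, and the exponent $\floor{m/2}+1$ cannot be lowered for any $m$, over any finite field.

Moreover, we show that:
\begin{itemize}
\item for the tester that reads a $k$-dimensional flat, $2\leq k<m$, the optimal exponent is $m-\floor{k/2}$;
\item for the two-dimensional tester, the worst-case robustness is $\delta^{m-1}$ up to factors polynomial in $m$;
\item distance guarantees robustness independent of $m$ for the hyperplane tester exactly when $\delta=1-O(1/m)$.
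\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}
A code is locally testable if one can tell its codewords from words that are far from it by reading a small random part of the input. The test is \emph{robust} if, for a far word, the part that is read is itself far from every legal view on average. Robustness is the property that allows testers to be composed, and it is used throughout the constructions of locally testable codes (LTCs) and probabilistically checkable proofs.

Ben-Sasson and Sudan \cite{BS06} began the study of robustness for the tensor powers $C^m$ of a general linear code $C\subseteq\F^n$. Their tester fixes one of the $m$ coordinates at random and reads the resulting hyperplane of $[n]^m$. For $m=2$ this tester need not be robust \cite{Val05,CR05,GM12}. For $m\geq 3$ they proved constant robustness when the relative distance $\delta$ of $C$ satisfies, roughly, $\delta^m\geq 7/8$.

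Viderman \cite{Vid11} removed this assumption and obtained robustness $\delta^m/(2m^2)$ for all linear codes. Chiesa, Manohar and Shinkar \cite[Theorem 2.6]{CMS20} improved it to $\delta^m/12$, which to our knowledge is the best bound so far. By composing such testers, the journal version \cite{Vid15} shows that reading a random two-dimensional flat has robustness $\delta^{cm}/\mathrm{poly}(m)$ for a constant $c>1$.

These results leave open the right dependence on $\delta$. The quantity $\delta^m$ is the relative distance of $C^m$, and the known proofs stop once the local distance exceeds it. Is this a feature of the tester or of its analysis? Could the robustness even be independent of $m$?

We answer both questions. The hyperplane tester always has robustness $\delta^{\floor{m/2}+1}/5$, which is about the square root of the previous bound. Conversely, we construct codes on which its robustness is $O_m(\delta^{\floor{m/2}+1})$. The same two arguments determine the exponent for flats of every dimension $k\geq2$. The construction also works for $\delta$ close to $1$. There it shows that a distance assumption of the kind made in \cite{BS06} is necessary for constant robustness.

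Our positive results build on the ``heavy plane'' lemma of \cite{Vid11}, and on grouping directions into blocks, which \cite{BS06,Vid15} use for composition. The new point is that in a product of three codes it suffices to delete planes in only two of the directions, and that the remaining word need not have a unique extension. This lets us use blocks of very unequal sizes. One ingredient of our construction is a splitting of the identity matrix into a part with rows in a code and a part with columns in its dual. That idea comes from the counterexamples for $m=2$ \cite{Val05,CR05,GM12}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:results} states the results. The bound for hyperplanes is proved in Section~\ref{sec:main} and the bound for general flats in Section~\ref{sec:flats}. Section~\ref{sec:tight} contains the matching construction. Two auxiliary claims are proved in Section~\ref{sec:aux}.

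\section{Preliminaries}\label{sec:prelim}
We write $\F$ for a finite field and $[n]=\{1,\ldots,n\}$. A code is a nonzero linear subspace $C\subseteq\F^X$, where $X$ is a finite set. For $w\in\F^X$, let $\wt(w)$ be the fraction of nonzero entries of $w$. We put $\delta(w,w')=\wt(w-w')$ and $\delta(w,C)=\min_{c\in C}\delta(w,c)$. The relative distance $\delta(C)$ is the least weight of a nonzero codeword. For $S\subseteq X$ we write $\mu(S)=|S|/|X|$ and $\overline S=X\setminus S$, and we denote restrictions to $S$ by $w|_S$ and $C|_S$.

\subsection{Tensor Product Codes}
Given codes $C_b\subseteq\F^{X_b}$ for $b\in[m]$, the code $C_1\otimes\cdots\otimes C_m$ is spanned by the words $x\mapsto c_1(x_1)\cdots c_m(x_m)$ with $c_b\in C_b$. We use the following standard facts.
\begin{itemize}
\item A word lies in the product if and only if, for every $b$, all its lines in direction $b$ lie in $C_b$.
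\item The relative distance of the product is $\prod_b\delta(C_b)$.
\item The restriction of the product to $S_1\times\cdots\times S_m$ is $C_1|_{S_1}\otimes\cdots\otimes C_m|_{S_m}$.
\end{itemize}
The product of $m$ copies of $C\subseteq\F^n$ is denoted $C^m$. For a set $I\subseteq[m]$, we let $C^I$ be the space of words on $[n]^m$ whose lines in the directions of $I$ lie in $C$. Thus $C^{[m]}=C^m$, and $C^I$ shrinks as $I$ grows.

\subsection{Locally Testable Codes and Robustness}
A \emph{$q$-query tester} for $C\subseteq\F^X$ is a distribution over sets $S\subseteq X$ of size at most $q$.

\begin{definition}[Robustness \cite{BS06}]
The \emph{robustness} of a tester is the largest $\alpha\leq 1$ such that $\E_S[\delta(w|_S,C|_S)]\geq\alpha\cdot\delta(w,C)$ for all $w\in\F^X$.
\end{definition}

\begin{definition}[Strong LTCs]
The code $C$ is a \emph{$(q,\alpha)$-strong LTC} if some $q$-query tester satisfies $\Pr_S[w|_S\notin C|_S]\geq\alpha\cdot\delta(w,C)$ for all $w\in\F^X$.
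\end{definition}

Relative distances are at most $1$, so a $q$-query tester of robustness $\alpha$ makes $C$ a $(q,\alpha)$-strong LTC.

\section{Main Results}\label{sec:results}
We study the following family of testers (see, e.g., \cite{Kal23}).

\begin{definition}[Flat Tester]
The \emph{$k$-flat tester} for $C^m$ chooses a uniform $k$-subset $I\subseteq[m]$, fixes the coordinates outside $I$ uniformly at random, and reads the resulting $n^k$ points. Its expected local distance on a word $M$ is
\[\rho_k(M)=\E_{|I|=k}\big[\delta(M,C^I)\big].\]
Its robustness is denoted $\rho_k(C^m)$. The case $k=m-1$ is the \emph{hyperplane tester}, called the plane tester in \cite{Vid11}.
\end{definition}

Note that $\rho_k(M)$ is nondecreasing in $k$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every linear code $C\subseteq\F^n$ and every $m\geq3$,
\[\rho_{m-1}(C^m)\geq\frac{\delta(C)^{\floor{m/2}+1}}{5}.\]
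\end{theorem}

The proof is in Section~\ref{sec:main}. It uses only three directions, so the bound also holds if the tester draws its direction from $\{1,2,3\}$. In Section~\ref{sec:flats} we extend the theorem to smaller flats.

\begin{theorem}\label{thm:flats}
For every linear code $C\subseteq\F^n$ and all $2\leq k<m$,
\[\rho_k(C^m)\geq\frac{\delta(C)^{m-\floor{k/2}}}{50m^7}.\]
In particular, $C^m$ is an $\big(n^2,\ \delta(C)^{m-1}/(50m^7)\big)$-strong LTC.
\end{theorem}

For $k=m-1$ the exponent $m-\floor{k/2}$ equals $\floor{m/2}+1$.

\subsection{Optimality of the exponents}
The next theorem shows that none of these exponents can be lowered.

\begin{theorem}\label{thm:tight}
Let $\F$ be any finite field and $\theta=1-1/|\F|$. For all $2\leq k<m$ and $0<\delta<\theta$ there is a linear code $C$ over $\F$ with $\delta(C)\geq\delta$ and
\[\rho_k(C^m)\leq 5\,\theta^{-2m}\binom{m}{\floor{k/2}}\,\delta^{m-\floor{k/2}}.\]
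\end{theorem}

Let $\alpha(m,k,\delta)$ be the infimum of $\rho_k(C^m)$ over all linear codes of relative distance at least $\delta$, over all finite fields. Letting the field grow in Theorem~\ref{thm:tight} gives the following.

\begin{corollary}\label{cor:both}
For all $2\leq k<m$ and $0<\delta<1$,
\[\frac{1}{50m^7}\leq\frac{\alpha(m,k,\delta)}{\delta^{m-\floor{k/2}}}\leq5\binom{m}{\floor{k/2}}.\]
For $k=m-1$ the left side can be replaced by $1/5$.
\end{corollary}

For constant $k$ the two sides differ by a polynomial in $m$. For hyperplanes they differ by a factor $O(2^m)$ that does not depend on $\delta$, and we do not determine this factor.

\subsection{Codes of large distance}
For hyperplanes and large $m$, Theorem~\ref{thm:tight} is informative only when $\delta$ is small. A variant of the construction gives exponential decay at every fixed distance.

\begin{theorem}\label{thm:large}
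Let $m\geq3$ and $0<\delta<1$. Over every sufficiently large finite field there is a linear code $C$ with $\delta(C)\geq\delta$ and
\[\rho_{m-1}(C^m)\leq12\cdot2^{-(1-\delta)m/4}.\]
\end{theorem}

Theorems~\ref{thm:tight} and~\ref{thm:large} are proved in Section~\ref{sec:tight}. Together with Theorem~\ref{thm:main}, the latter identifies the range of constant robustness.

\begin{corollary}
For a sequence $\delta_m\in(0,1)$, the values $\alpha(m,m-1,\delta_m)$ are bounded away from zero if and only if $m(1-\delta_m)$ is bounded.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminary notations: Blocks, Planes and Loads}\label{sec:notation}
A partition of $[m]$ into nonempty blocks $B_1,B_2,B_3$ presents $C^m$ as the product of the three codes $C^{|B_b|}$. We therefore consider arbitrary codes $C_b\subseteq\F^{X_b}$ of relative distances $\delta_b$, for $b\in[3]$. Put
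\[C'=C_1\otimes C_2\otimes C_3,\qquad \Delta=\delta_1\delta_2\delta_3,\]
and fix a word $M$ on $X_1\times X_2\times X_3$.

For $x\in X_b$, the \emph{$(b,x)$-plane} consists of the points whose $b$-th coordinate is $x$. The restriction of $C'$ to this plane is contained in the product of the other two codes. We call that product the \emph{plane code}; its relative distance is $\Delta/\delta_b$.

Let $\epsilon_b(x)$ be the relative distance of $M$ from the plane code on the $(b,x)$-plane. Let $M_b$ be obtained from $M$ by replacing, for every $x\in X_b$, the $(b,x)$-plane with a closest word of the plane code. We also use a capped version of these distances:
\[r_b=\E_x[\epsilon_b(x)]=\delta(M,M_b),\qquad
\bar\epsilon_b(x)=\min\{\epsilon_b(x),\Delta/\delta_b\},\qquad
\bar r_b=\E_x[\bar\epsilon_b(x)].\]

\begin{definition}[Load of a plane]
Let $Y\subseteq X_3$, $b\in\{1,2\}$ and $x\in X_b$. Let $\eta^Y_b(x)$ be the fraction of points of the $(b,x)$-plane whose third coordinate is in $Y$ and at which $M\neq M_3$. The \emph{load} of this plane is
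\[h^Y_b(x)=\frac{\delta_b}{\Delta}\big(\epsilon_b(x)+\eta^Y_b(x)\big).\]
\end{definition}

A plane of load less than $1$ has $\epsilon_b(x)=\bar\epsilon_b(x)$. Also, every plane satisfies
\begin{equation}\label{eq:cap}
\min\{1,h^Y_b(x)\}\leq\frac{\delta_b}{\Delta}\big(\bar\epsilon_b(x)+\eta^Y_b(x)\big).
\end{equation}

\subsection{The proof itself}
The first lemma says that two planes that disagree carry a large total load. It is a form of the Main Lemma of \cite{Vid11} for three different codes. The set $Y$ will be a proper subset of $X_3$ only in Section~\ref{sec:flats}.

\begin{lemma}[Main Lemma]\label{lem:main}
If $M_1$ and $M_2$ differ somewhere on the line $\{x_1\}\times\{x_2\}\times X_3$, then for every $Y\subseteq X_3$,
\[h^Y_1(x_1)+h^Y_2(x_2)\geq1-\mu(\overline Y)/\delta_3.\]
\end{lemma}

The next proposition turns agreement into a codeword. It needs no assumption on the sizes of $S_1$ and $S_2$.

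\begin{proposition}\label{prop:extend}
If $M_1=M_2$ on $S=S_1\times S_2\times X_3$, then some $G\in C'$ agrees with both of them on $S$.
\end{proposition}

We prove these two statements in Sections~\ref{sec:pfmainlem} and~\ref{sec:pfextend}. They combine as follows.

\begin{corollary}\label{cor:three}
$\displaystyle\delta(M,C')\leq\bar r_1+\frac{\bar r_1+r_3}{\delta_2\delta_3}+\frac{\bar r_2+r_3}{\delta_1\delta_3}$.
\end{corollary}
\begin{proof}
Take $Y=X_3$, so that $\E_x[\eta_b^Y(x)]=r_3$. For $t\in(0,1)$ let
\[S_1=\{x: h_1^Y(x)<t\},\qquad S_2=\{x: h_2^Y(x)<1-t\}.\]
By Lemma~\ref{lem:main}, $M_1=M_2$ on $S_1\times S_2\times X_3$. By Proposition~\ref{prop:extend}, some codeword of $C'$ equals $M_1$ on this set. Since $\epsilon_1=\bar\epsilon_1$ on $S_1$, we get
\[\delta(M,C')\leq\bar r_1+\mu(\overline{S_1})+\mu(\overline{S_2}).\]
Now choose $t$ uniformly. Then $\Pr_t[x\notin S_b]=\min\{1,h_b^Y(x)\}$, and \eqref{eq:cap} gives $\E_t[\mu(\overline{S_b})]\leq(\delta_b/\Delta)(\bar r_b+r_3)$.
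\end{proof}

The product $\delta_1\delta_2$ does not occur in this bound. So we may put almost all the directions into the first two blocks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a word on $[n]^m$, and let $d_c=\delta(M,C^{[m]\setminus\{c\}})$ for $c\in[m]$. The average of the $d_c$ is $\rho_{m-1}(M)$. Rename the directions so that the three smallest values are $d_3\leq d_1\leq d_2$.

Let $B_3=\{3\}$. Split the other $m-1$ directions into blocks $B_1\ni1$ and $B_2\ni2$, each of size at most $\floor{m/2}$. Then
\[\bar r_b\leq r_b=\delta(M,C^{[m]\setminus B_b})\leq d_b\qquad(b\in[3]),\]
and both $\delta_1\delta_3$ and $\delta_2\delta_3$ are at least $\delta(C)^{\floor{m/2}+1}$. Corollary~\ref{cor:three} yields
\[\delta(C)^{\floor{m/2}+1}\,\delta(M,C^m)\leq2d_1+d_2+2d_3\leq\tfrac53(d_1+d_2+d_3)\leq5\rho_{m-1}(M).\qedhere\]
\end{proof}

\subsubsection{Proof of Main Lemma \ref{lem:main}}\label{sec:pfmainlem}
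\begin{proof}
For $b\in\{1,2\}$ let $Y_b=\{x_3\in Y: M_b(x_1,x_2,x_3)\neq M_3(x_1,x_2,x_3)\}$. On the given line, $M_1$ and $M_2$ are distinct codewords of $C_3$. Wherever they differ, one of them differs from $M_3$. Hence
\[\mu(Y_1)+\mu(Y_2)\geq\delta_3-\mu(\overline Y).\]
For $x_3\in Y_1$, the words $M_1$ and $M_3$ are distinct codewords of $C_2$ on the line $\{x_1\}\times X_2\times\{x_3\}$. These lines are disjoint and lie in the $(1,x_1)$-plane. At every point where $M_1\neq M_3$, the word $M$ differs from $M_1$ or from $M_3$. Therefore $\delta_2\,\mu(Y_1)\leq\epsilon_1(x_1)+\eta_1^Y(x_1)$, that is, $\mu(Y_1)\leq\delta_3h_1^Y(x_1)$. In the same way $\mu(Y_2)\leq\delta_3h^Y_2(x_2)$, and the lemma follows.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:extend}}\label{sec:pfextend}
\begin{proof}
We may assume that $S$ is nonempty. Let $w=M_1|_S=M_2|_S$. As a restriction of $M_2$, the word $w$ has its lines in direction $1$ in $C_1|_{S_1}$. As a restriction of $M_1$, it has its lines in directions $2$ and $3$ in $C_2|_{S_2}$ and $C_3$. So $w\in C_1|_{S_1}\otimes C_2|_{S_2}\otimes C_3=C'|_S$.
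\end{proof}

\section{Proof of Theorem \ref{thm:flats}}\label{sec:flats}
Composing testers in the usual way loses a power of $\delta(C)$ at every step. We avoid this by composing capped distances, for which a step loses only a constant. We keep the notation of Section~\ref{sec:notation}.

\begin{lemma}\label{lem:capped}
$\min\{\delta(M,C'),\Delta\}\leq5(\bar r_1+\bar r_2+\bar r_3)$.
\end{lemma}
\begin{proof}
We may assume that $\bar r_1+\bar r_2+\bar r_3<\Delta/5$. Let $Y=\{x\in X_3:\epsilon_3(x)<\delta_1\delta_2\}$. Then $\E_x[\eta^Y_b(x)]\leq\bar r_3$, and Markov's inequality gives $\mu(\overline Y)\leq\delta_3/5$. For $b\in\{1,2\}$ let $S_b=\{x: h_b^Y(x)<1/3\}$. By \eqref{eq:cap} and Markov's inequality,
\[\mu(\overline{S_b})\leq3\,\frac{\delta_b}{\Delta}(\bar r_b+\bar r_3)\leq\frac35\,\delta_b.\]
Since $2/3<4/5$, Lemma~\ref{lem:main} shows that $M_1=M_2$ on $S_1\times S_2\times X_3$. Let $G$ be the codeword given by Proposition~\ref{prop:extend}.

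On a line in direction $2$ with $x_1\in S_1$, the words $G$ and $M_1$ are codewords of $C_2$ that agree on $S_2$. They are equal, because $\mu(\overline{S_2})<\delta_2$. Thus $G=M_1$ whenever $x_1\in S_1$, and likewise $G=M_2$ whenever $x_2\in S_2$.

The remaining pairs $(x_1,x_2)$ form the set $R=\overline{S_1}\times\overline{S_2}$, whose density is at most $\delta_1\delta_2/2$. Write the relative distance between $M$ and $G$ on the $(3,x)$-plane as $f(x)+g(x)$, where $f$ counts the points outside $R$ and $g$ counts those inside. We have
\[\E_x[f(x)]\leq\bar r_1+\bar r_2,\qquad g(x)\leq\delta_1\delta_2/2.\]
We claim that $g(x)\leq f(x)+\bar\epsilon_3(x)$. This is clear if $\bar\epsilon_3(x)=\delta_1\delta_2$, so suppose that $\bar\epsilon_3(x)=\epsilon_3(x)$. If $G=M_3$ on the plane, then $g(x)\leq\epsilon_3(x)$. Otherwise they are distinct words of $C_1\otimes C_2$, and $2g(x)\leq\delta_1\delta_2\leq f(x)+g(x)+\epsilon_3(x)$. This proves the claim. Averaging over $x$ gives $\delta(M,G)\leq2\bar r_1+2\bar r_2+\bar r_3$.
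\end{proof}

\begin{corollary}\label{cor:capped}
For every $j\geq2$ and every word $M$ on $[n]^j$,
\[\min\{\delta(M,C^j),\delta(C)^j\}\leq15j^7\rho_2(M).\]
\end{corollary}
\begin{proof}
Let $a_2=1$ and $a_j=15(j-2)^7$ for $j\geq3$. We prove by induction that the left side is at most $a_j\rho_2(M)$. For $j=2$ we have $\rho_2(M)=\delta(M,C^2)$.

For $j\geq3$, fix three block sizes that sum to $j$ and differ by at most one. Choose a uniform partition $B_1,B_2,B_3$ of $[j]$ with these sizes. A random $(b,x)$-plane is then a uniform flat of dimension $j_b=j-|B_b|$, and its cap $\Delta/\delta_b$ equals $\delta(C)^{j_b}$. We have $0\leq j_b-2\leq\frac23(j-2)$. Since $(3/2)^7>15$, this implies $15a_{j_b}\leq a_j$.

A uniform $2$-flat inside a uniform $j_b$-flat is a uniform $2$-flat. So the induction hypothesis, applied to each plane, gives $\E[\bar r_b]\leq a_{j_b}\rho_2(M)\leq a_j\rho_2(M)/15$. Now average Lemma~\ref{lem:capped} over the partition.
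\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flats}]
Let $s=\floor{k/2}$. Choose a uniform partition of $[m]$ with $|B_1|=|B_2|=s$ and $|B_3|=m-2s\geq1$. Then $\delta_1\delta_3=\delta_2\delta_3=\delta(C)^{m-s}$ and $\E[r_3]=\rho_{2s}(M)\leq\rho_k(M)$.

For $b\in\{1,2\}$, a random $(b,x)$-plane is a uniform flat of dimension $m-s\geq2$. Corollary~\ref{cor:capped} therefore gives $\E[\bar r_b]\leq15m^7\rho_2(M)\leq15m^7\rho_k(M)$. Averaging Corollary~\ref{cor:three} over the partition, we obtain
\[\delta(C)^{m-s}\,\delta(M,C^m)\leq(45m^7+2)\,\rho_k(M).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{thm:tight} and \ref{thm:large}}\label{sec:tight}
Both theorems follow from one construction. Throughout this section $\theta=1-1/|\F|$.

\begin{proposition}\label{prop:construction}
Let $2\leq k<m$ and $1\leq J\leq m$. Put $s=\floor{\min\{k,J\}/2}$ and assume that $J+k-m>s$. Let $0<\delta<\theta$, and let $L$ be a binomial random variable with $m$ trials and success probability $1-\delta/\theta$. Then there is a linear code $C$ over $\F$ with $\delta(C)\geq\delta$ and
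\[\rho_k(C^m)\leq4\,\theta^{-m}\,\frac{\Pr[L\leq s]}{\Pr[s<L\leq J]}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Take $J=m$, so that $s=\floor{k/2}$. Let $x=\Pr[L\leq s]$. A union bound gives $x\leq\binom ms(\delta/\theta)^{m-s}$. The robustness $\rho=\rho_k(C^m)$ satisfies $\rho(1-x)\leq4\theta^{-m}x$ and $\rho x\leq x$. Hence $\rho\leq5\theta^{-m}x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $\F$ large enough that $\theta>\delta$, and let $\lambda=(1-\delta/\theta)m$. We find a code with $\delta(C)\geq\delta$ and
\begin{equation}\label{eq:large}
\rho_{m-1}(C^m)\leq2^{7/2}\,\theta^{-m}\,2^{-\lambda/4}.
\end{equation}
This suffices, since $2^{7/2}<12$ and $\theta\to1$ as the field grows.

If $\lambda<6$, the right side of \eqref{eq:large} exceeds $1$ and a repetition code will do. Otherwise let $s=\floor{(\lambda-2)/4}\geq1$, $J=2s+1\leq\lambda/2$ and $k=m-1$. These parameters satisfy the hypotheses of Proposition~\ref{prop:construction}. For $0\leq i<J$,
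\[\frac{\Pr[L=i+1]}{\Pr[L=i]}=\frac{m-i}{m-\lambda}\cdot\frac{\lambda}{i+1}\geq2.\]
So $\Pr[L\leq s]\leq2^{-s}\Pr[L=J]$. Since $s\geq\lambda/4-3/2$, we get \eqref{eq:large}.
\end{proof}

We turn to Proposition~\ref{prop:construction}. Here is the idea, for $J=m$. The code has coordinates of three kinds, $\sH$, $\sP$ and $\sQ$. Those of kind $\sH$ have density about $\delta/\theta$ and supply the distance. The bad word follows a fixed codeword at points with at most $s$ coordinates of kind $\sQ$, and is zero elsewhere. No codeword matches both of these behaviors. We arrange that points mixing $\sP$ and $\sQ$ contribute almost nothing to Hamming weight. A $k$-flat can then be repaired almost entirely within the points that have at least $m-s$ coordinates of kind $\sH$.

\subsection{Preliminary notations: Arrays and Patterns}
Fix a rational number $\tau\in(\delta/\theta,1)$. Let $\ell$ be a large perfect square. Asymptotic notation refers to $\ell\to\infty$ with all other parameters fixed. By the Gilbert--Varshamov bound there is a code $K\subseteq\F^\ell$ with $\rate(K)^{m2^m}\geq1/2$ whose nonzero words have at least $d=\Omega(\ell)$ nonzero entries. Here $\rate(K)=\dim(K)/\ell$. Let $\Gamma$ be a $\dim(K)\times\ell$ generator matrix of $K$.

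From now on $I$ ranges over the $k$-subsets of $[m]$. For each $I$ fix an \emph{owner} $o(I)\in[m]\setminus I$. In this subsection we also fix a set $A\subseteq[m]$ of size $J$. The hypotheses of the proposition give
\begin{equation}\label{eq:sizes}
s+1\leq|I\cap A|\leq2s+1\qquad\text{for every }I.
\end{equation}
Let $\Omega_I=[\ell]^{I\cap A}$, and define a code on $\Omega_I$ by
\[N_I=\sum_{Q\subseteq I\cap A,\ |Q|=s+1}K^Q.\]
As before, $K^Q$ consists of the words whose lines in the directions of $Q$ lie in $K$.

\begin{claim}\label{clm:distance}
Every nonzero word of $N_I$ has at least $d^{s+1}$ nonzero entries.
\end{claim}

The proof is in Section~\ref{sec:aux}.

\paragraph{Arrays.} An \emph{array} is an $\F$-valued function $\Phi(u,z)$, where $u=(u_I)_I$ and $z=(z_I)_I$ both range over $\prod_I\Omega_I$. We distribute the arguments among the $m$ directions. Direction $c$ receives
\[u^c=\big(u_I(c)\big)_{I:\ c\in I\cap A}\qquad\text{and}\qquad z^c=(z_I)_{I:\ o(I)=c}.\]
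Thus $u_I$ is shared among the directions of $I\cap A$, while all of $z_I$ goes to the owner of $I$. Either list may be empty. If $V_c$ is the space of functions of $(u^c,z^c)$, then the space of arrays is $V_1\otimes\cdots\otimes V_m$.

Call a function \emph{legal} if, for each $z_I$ among its arguments, every fixing of the other arguments gives a word of $N_I$. Let $V_c^0$ be the subspace of legal functions in $V_c$. The legal arrays form $V_1^0\otimes\cdots\otimes V_m^0$.

For $c\in A$, let $\kappa_c$ be the linear map that applies $\Gamma$ along each argument in the list $u^c$. It maps $V_c$ to the space $V'_c$ of functions in which these arguments range over $[\dim K]$. For $Q\subseteq A$, let $\kappa_Q$ apply $\kappa_c$ for every $c\in Q$. These maps commute and preserve legality.

Let $\Pi_I$ be the matrix of a linear projection $y\mapsto y\Pi_I$ of $\F^{\Omega_I}$ onto $N_I$. Its rows lie in $N_I$, and $y\Pi_I=y$ for $y\in N_I$. Define
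\[\Lambda(u,z)=\prod_I\Pi_I(u_I,z_I).\]
Let $\Lambda_I$ be the same product with the single factor $\Pi_I$ replaced by the identity matrix. The array $\Lambda$ is legal. The array $\Lambda_I$ lies in $V_c^0$ along every direction $c\neq o(I)$, and it vanishes unless $u_I=z_I$.

\begin{claim}\label{clm:arrays}\leavevmode
\begin{enumerate}
\item If $Q\subseteq I\cap A$ and $|Q|>s$, then $\kappa_Q(\Lambda-\Lambda_I)=0$.
\item If $\Phi$ is an array with $\kappa_A\Phi=0$, then $(\Lambda-\Phi)(u,\cdot)\neq0$ for at least half of the values of $u$.
\end{enumerate}
\end{claim}

This claim is also proved in Section~\ref{sec:aux}.

\paragraph{Patterns.} For $c\in A$ let
\[W_c=V_c\oplus V_c\oplus V_c',\qquad D_c=\{(v,v,\kappa_cv): v\in V_c^0\}\subseteq W_c.\]
We call the three summands the $\sH$-part, the $\sP$-part and the $\sQ$-part. For $c\notin A$ there is only an $\sH$-part: $W_c=V_c$ and $D_c=V_c^0$.

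A \emph{pattern} is a string $\sigma\in\{\sH,\sP,\sQ\}^m$ that equals $\sH$ outside $A$. Let $Q(\sigma)=\{c:\sigma_c=\sQ\}$. A tensor in $W_1\otimes\cdots\otimes W_m$ has one component for each pattern. The tensors in $D_1\otimes\cdots\otimes D_m$ are exactly those with components $\kappa_{Q(\sigma)}\Phi$, for a legal array $\Phi$.

We define a tensor $M$, and a repair $M^I$ for each $I$, by their components:
\[
M_\sigma=\begin{cases}\kappa_{Q(\sigma)}\Lambda&\text{if }|Q(\sigma)|\leq s,\\0&\text{otherwise,}\end{cases}
\qquad
M^I_\sigma=\begin{cases}
\kappa_{Q(\sigma)}\Lambda&\text{if }\sigma_c=\sP\text{ for some }c\notin I,\\
\kappa_{Q(\sigma)}(\Lambda-\Lambda_I)&\text{if }\sigma_c=\sH\text{ for all }c\notin I,\\
0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:repair}
The tensor $M^I$ lies in $D_c$ along every direction $c\in I$. Moreover, suppose that $\sigma$ has more than $s$ letters other than $\sH$, and that $M_\sigma\neq M^I_\sigma$. Then one of the following holds:
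\begin{enumerate}
\item $\sigma$ contains both $\sP$ and $\sQ$;
\item $\sigma$ contains no $\sQ$, it equals $\sH$ outside $I$, and $M_\sigma-M_\sigma^I=\Lambda_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the letters outside $I$, and let $Q'$ be the set of positions of $\sQ$ among them. This selects one case in the definition of $M^I$. The corresponding components are $\kappa_{Q(\sigma)\cap I}\Psi$ for a single $\Psi\in\{\kappa_{Q'}\Lambda,\ \Lambda-\Lambda_I,\ 0\}$. Since $o(I)\notin I$, this $\Psi$ lies in $V_c^0$ along every $c\in I$. The first statement follows.

For the second, suppose that $\sigma$ contains no $\sP$. Then $|Q(\sigma)|>s$, so $M_\sigma=0$. If there is a $\sQ$ outside $I$, then $M^I_\sigma=0$ by definition. If not, then $M^I_\sigma=0$ by Claim~\ref{clm:arrays}(1). Hence $\sigma$ must contain a $\sP$. If it contains no $\sQ$, then $M_\sigma=\Lambda$. In that case $M^I_\sigma=\Lambda$ as well, unless $\sigma$ equals $\sH$ outside $I$, where $M_\sigma^I=\Lambda-\Lambda_I$.
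\end{proof}

\subsection{The code}
We take one copy of the above objects for every pair $(A,\zeta)$, where $A\subseteq[m]$ has size $J$ and $\zeta\in[\ell]^{A\times A}$ is a matrix. The matrix serves only as a name for the copy. Let
\[\cW=\bigoplus_{A,\zeta}\ \bigoplus_{c\in[m]}W_c^{A,\zeta},\qquad\cD=\bigoplus_{A,\zeta}\ \bigoplus_{c\in[m]}D_c^{A,\zeta}.\]
Each $W_1^{A,\zeta}\otimes\cdots\otimes W_m^{A,\zeta}$ is a block of coordinates of $\cW^{\otimes m}$. Let $\cM\in\cW^{\otimes m}$ equal the corresponding tensor $M$ on each such block, and zero elsewhere. Define $\cM^I$ from the tensors $M^I$ in the same way.

\begin{definition}[Window]
A \emph{window} is a random set of coordinates of $\cW$. It is \emph{heavy} with probability $\tau$ and \emph{light} otherwise. Whatever its type, it draws the following data for every $A$, all independently:
\begin{itemize}
\item for each $I$, a set $T_I\subseteq\Omega_I$ that contains each point independently with probability $p=\ell^{-s-1/2}$;
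\item for each $c\in A$, a uniform value of $u^c$ and uniform vectors $\alpha_c,\beta_c\in[\ell]^A$.
\end{itemize}
It contains the following coordinates of $W_c^{A,\zeta}$, and no others.
\begin{itemize}
\item A heavy window contains the coordinates of the $\sH$-part that have $z_I\in T_I$ for all $I$ owned by $c$.
\item If $c\in A$ and row $c$ of $\zeta$ is $\alpha_c$, a light window contains the coordinates of the $\sP$-part that have the drawn value of $u^c$.
\item If $c\in A$ and column $c$ of $\zeta$ is $\beta_c$, a light window contains the whole $\sQ$-part.
\end{itemize}
\end{definition}

Draw a window, and then a uniform vector $\phi\in\cW$ among those that vanish outside it. All probabilities are rational, so $\phi$ is distributed as a uniform member of a finite list $\phi_1,\ldots,\phi_n$, with repetitions. Our code is
\[C=\big\{(\langle\phi_i,w\rangle)_{i\in[n]}: w\in\cD\big\}\subseteq\F^n.\]
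For $Z\in\cW^{\otimes m}$, define a word on $[n]^m$ by $\widehat Z(i_1,\ldots,i_m)=\langle\phi_{i_1}\otimes\cdots\otimes\phi_{i_m},Z\rangle$. Then $C^m=\{\widehat G:G\in\cD^{\otimes m}\}$. By Lemma~\ref{lem:repair}, $\widehat{\cM^I}\in C^I$.

To estimate weights, draw $m$ independent windows, one for each direction. Say that $Z$ is \emph{visible} if it has a nonzero entry in their Cartesian product. A nonzero $m$-linear form is nonzero on independent uniform vectors with probability at least $\theta^m$, as one sees by substituting the vectors one at a time. Hence
\begin{equation}\label{eq:visible}
\theta^m\Pr[Z\text{ is visible}]\leq\wt(\widehat Z)\leq\Pr[Z\text{ is visible}].
\end{equation}
Let $\cL\subseteq[m]$ be the set of directions whose window is light. Within the block of a copy $(A,\zeta)$, the $c$-th window acts only on $W_c^{A,\zeta}$. So, for a given $A$, the symbols $u^c,\alpha_c,\beta_c$ will denote the data of the $c$-th window, and $T_I$ the set drawn by window $o(I)$. These data are independent of each other and of $\cL$.

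\subsection{The proof itself}
We first note that the sets $T_I$ are dense enough to detect legal functions.

\begin{lemma}\label{lem:survive}
Fix a nonzero legal function, and restrict each $z_I$ among its arguments to $T_I$. The result is nonzero with probability $1-o(1)$, uniformly in the function. Consequently, $\delta(C)\geq(1-o(1))\tau\theta$.
\end{lemma}
\begin{proof}
Restrict one argument at a time. The function stays legal in the arguments not yet restricted. If it is nonzero before $z_I$ is restricted, then some fixing of the other arguments gives a nonzero word of $N_I$. By Claim~\ref{clm:distance}, the set $T_I$ misses the support of this word with probability at most $\exp(-pd^{s+1})=\exp(-\Omega(\sqrt\ell))$. There are at most $2^m$ steps.

Now let $w\in\cD$ be nonzero. The $\sH$-part of one of its components is a nonzero legal function. So with probability at least $(1-o(1))\tau$, the window is heavy and meets the support of $w$. In that case $\langle\phi,w\rangle\neq0$ with probability $\theta$.
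\end{proof}

Next we show that the word $\widehat\cM$ is locally close to the code.

\begin{lemma}\label{lem:close}
$\rho_k(\widehat\cM)\leq\Pr[|\cL|\leq s]+o(1)$.
\end{lemma}
\begin{proof}
Fix $I$, and condition on any value of $\cL$ with $|\cL|>s$. By \eqref{eq:visible}, it suffices to show that $\cM-\cM^I$ is visible with probability $o(1)$.

A visible nonzero entry belongs to some copy $(A,\zeta)$. Its pattern $\sigma$ differs from $\sH$ exactly on $\cL$, so it falls under one of the two cases of Lemma~\ref{lem:repair}. There are at most $2^m$ sets $A$, and we fix one. We bound the two cases by events that do not depend on $\zeta$.

In the first case, $\sigma_c=\sP$ and $\sigma_{c'}=\sQ$ for some $c,c'\in A$. Then $\alpha_c(c')=\zeta(c,c')=\beta_{c'}(c)$. The probability that $\alpha_c(c')=\beta_{c'}(c)$ for some pair $c,c'$ is at most $m^2/\ell$.

In the second case, $\cL\subseteq I\cap A$ and the entry is $\Lambda_I(u',z)$ for some $u',z$. It is nonzero, so $z_I=u'_I$. The window of $o(I)$ is heavy, so $z_I\in T_I$. The light windows prescribe $u'_I(c)$ for every $c\in\cL$. By \eqref{eq:sizes}, at most $\ell^{(2s+1)-(s+1)}=\ell^s$ points of $\Omega_I$ have these prescribed values. The set $T_I$ contains one of them with probability at most $p\ell^s=\ell^{-1/2}$.
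\end{proof}

Finally we show that $\widehat\cM$ is globally far from the code.

\begin{lemma}\label{lem:far}
$\delta(\widehat\cM,C^m)\geq(\frac13-o(1))\,\theta^m\Pr[s<|\cL|\leq J]$.
\end{lemma}
\begin{proof}
Fix $G\in\cD^{\otimes m}$, and condition on any value of $\cL$ with $s<|\cL|\leq J$. By \eqref{eq:visible}, it suffices to show that $\cM-G$ is visible with probability at least $\frac13-o(1)$, uniformly in $G$.

Fix a set $A\supseteq\cL$ of size $J$. The block of $G$ in the copy $(A,\zeta)$ lies in $D_1^{A,\zeta}\otimes\cdots\otimes D_m^{A,\zeta}$. So it has components $\kappa_{Q(\sigma)}\Phi_\zeta$ for a legal array $\Phi_\zeta$. Let $a$ be the fraction of matrices $\zeta$ with $\kappa_A\Phi_\zeta\neq0$.

Suppose that $a\geq1/3$. Let $\zeta$ be the matrix with columns $\beta_c$, $c\in A$; it is uniformly distributed. In the copy $(A,\zeta)$, consider the pattern that is $\sQ$ on $\cL$ and $\sH$ elsewhere. Since $|\cL|>s$, the component of $\cM-G$ there is
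\[\Psi=-\kappa_{\cL}\Phi_\zeta.\]
It is nonzero whenever $\kappa_A\Phi_\zeta\neq0$, hence with probability at least $1/3$.

Suppose that $a<1/3$. Let $\zeta$ be the matrix with rows $\alpha_c$, $c\in A$, and let $u$ be assembled from the values $u^c$, $c\in A$. They are uniform and independent. In the copy $(A,\zeta)$, consider the pattern that is $\sP$ on $\cL$ and $\sH$ elsewhere. The component of $\cM-G$ there is $\Lambda-\Phi_\zeta$. Put
\[\Psi=(\Lambda-\Phi_\zeta)(u,\cdot).\]
By Claim~\ref{clm:arrays}(2), it is nonzero with probability at least $(1-a)/2\geq1/3$.

In both cases $\Psi$ is legal and is independent of the sets $T_I$. By the choice of $\zeta$ and $u$, every entry of $\Psi$ that has $z_I\in T_I$ for all $I$ lies in the product of the windows. Lemma~\ref{lem:survive} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
Lemmas~\ref{lem:close} and~\ref{lem:far} give
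\[\rho_k(C^m)\leq(3+o(1))\,\theta^{-m}\,\frac{\Pr[|\cL|\leq s]}{\Pr[s<|\cL|\leq J]}.\]
The variable $|\cL|$ is binomial with success probability $1-\tau$, so the last fraction is a positive continuous function of $\tau$. Choose $\tau>\delta/\theta$ close enough to $\delta/\theta$, and then $\ell$ large enough. This gives the stated bound on $\rho_k(C^m)$, and Lemma~\ref{lem:survive} gives $\delta(C)\geq\delta$.
\end{proof}

\section{Proofs of Auxiliary Claims}\label{sec:aux}

\begin{proof}[Proof of Claim \ref{clm:distance}]
Let $N(j,t)\subseteq\F^{[\ell]^j}$ be the sum of the spaces $K^Q$ over all $t$-subsets $Q\subseteq[j]$. We show by induction on $j$ that a nonzero $y\in N(j,t)$ has at least $d^t$ nonzero entries. This is trivial for $t=0$, and vacuous for $t>j$, where $N(j,t)=0$.

Let $1\leq t\leq j$, and let $y_1,\ldots,y_\ell$ be the slices of $y$ obtained by fixing the last coordinate. Each slice lies in $N(j-1,t-1)$. For $h$ in the dual code $K^\perp$, the word $\sum_ih_iy_i$ lies in $N(j-1,t)$, because the summands of $y$ with $j\in Q$ contribute zero.

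If $\sum_ih_iy_i\neq0$ for some $h\in K^\perp$, then this word has at least $d^t$ nonzero entries, and therefore so does $y$. Otherwise every line of $y$ in the last direction lies in $K$. Then at least $d$ slices are nonzero, and each of them has at least $d^{t-1}$ nonzero entries.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:arrays}]
For $Q\subseteq I\cap A$, let $\Gamma_{I,Q}$ be the Kronecker product of $\Gamma$ in the positions of $Q$ and the $\ell\times\ell$ identity matrix in the other positions of $I\cap A$. If $|Q|>s$, its rows lie in $K^Q\subseteq N_I$. Hence
\begin{equation}\label{eq:fixed}
\Gamma_{I,Q}\,\Pi_I=\Gamma_{I,Q}.
\end{equation}
View arrays as matrices with rows indexed by $u$ and columns indexed by $z$. The matrix $\kappa_Q(\Lambda-\Lambda_I)$ is a Kronecker product in which one factor is $\Gamma_{I,Q}(\Pi_I-\mathrm{Id})=0$. This proves the first item.

For the second item, let $e=\sum_I|I\cap A|\leq m2^m$, so that $u$ takes $\ell^e$ values. By \eqref{eq:sizes} and \eqref{eq:fixed},
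\[\kappa_A\Lambda=\bigotimes_I\Gamma_{I,I\cap A}\,\Pi_I=\bigotimes_I\Gamma_{I,I\cap A}.\]
This matrix has rank $\dim(K)^e\geq\ell^e/2$. If $\kappa_A\Phi=0$, it equals $\kappa_A(\Lambda-\Phi)$. The map $\kappa_A$ is multiplication by a matrix on the left, so $\Lambda-\Phi$ also has rank at least $\ell^e/2$. In particular it has at least that many nonzero rows.
\end{proof}

\end{document}
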